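\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\rd}{\mathbb{R}^d}
\newcommand{\rdd}{\mathbb{R}^{2d}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\wto}{\rightharpoonup}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Wigner concentration optimizers: a short proof]{A short proof of the existence of concentration optimizers for the Wigner distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stra, Svela and Trapasso showed that, if $\Omega\subset\mathbb{R}^{2d}$ has finite positive measure and $1\le p<\infty$, then the $L^p(\Omega)$ norm of the Wigner distribution $Wf$ has a maximum on the unit sphere of $L^2(\mathbb{R}^d)$. We give a short and elementary proof of this theorem, which needs neither a profile decomposition nor modulation and amalgam spaces. We shift the two arguments of $W(f,f)$ in opposite directions and take one weak limit in each. This reduces the problem to maximizing a continuous function of $2d+1$ real variables.

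A brief additional argument shows that normalized maximizing sequences are relatively compact in $L^2(\mathbb{R}^d)$, which answers a question of the same authors.
\end{abstract}

\subjclass[2020]{42B10, 49R05, 81S30, 94A12}
\keywords{Time-frequency concentration, Wigner distribution, existence of optimizers, method of the missing mass}

\maketitle

\section{Introduction}

The Wigner distribution was devised as a substitute for the joint law of position and momentum of a quantum particle \cite{Wigner}, and it plays the same role for time and frequency in signal analysis. It is the quadratic map $Wf=W(f,f)$ associated with the cross-Wigner distribution
\[
W(f,g)(z)=\int_{\rd}e^{-2\pi i\xi\cdot y}f\Big(x+\frac y2\Big)\overline{g\Big(x-\frac y2\Big)}\dd y,\qquad z=(x,\xi)\in\rdd,
\]
where $f,g\in L^2(\rd)$. A basic question is how large $Wf$ can be on a prescribed region $\Omega$ of phase space when $f$ has unit energy. Maximizing $\int_\Omega Wf$ is an eigenvalue problem, see \cite{Flandrin,LiebOstrover}, and the sharp $L^p$ bounds on the whole phase space are due to Lieb \cite{Lieb90}. For local $L^p$ norms, the existence of an optimal signal was established recently by Stra, Svela and Trapasso \cite[Theorem 1.1]{SST}. The purpose of this note is to give a short proof of their result.

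\begin{theorem}\label{thm-main}
If $\Omega\subset\rdd$ is a measurable set with $0<|\Omega|<\infty$ and $1\le p<\infty$, then the supremum
\begin{equation}\label{eq-L}
L=\sup_{f\in L^2(\rd)\setminus\{0\}}\frac{\|Wf\|_{L^p(\Omega)}}{\|f\|_{L^2}^2}
\end{equation}
is attained.
\end{theorem}

The difficulty is that two wave packets escaping to infinity in opposite directions keep interfering on $\Omega$, so that the functional is not weakly upper semicontinuous \cite[Proposition 3.6]{SST}. The proof in \cite{SST}, the only earlier one that we know of, builds on the work of Nicola, Romero and Trapasso on the ambiguity function \cite{NRT}. A maximizing sequence is decomposed into countably many shifted profiles and a remainder, which is controlled by an estimate between modulation and Wiener amalgam spaces. The profiles that contribute are sorted into at most one compact profile and a family of antipodal pairs. The limiting contribution of each pair is then computed and bounded, and an optimizer comes either from the compact profile or from the equality case of this bound.

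We do not decompose the maximizing sequence $(f_n)$ into profiles. Instead we treat its two occurrences in $W(f_n,f_n)$ as separate variables and shift them in opposite directions, which only multiplies the distribution by a plane wave. By Moyal's identity the shifts can be chosen so that the two sequences have weak limits $u\ne0$ and $v$. The triangle inequality then shows that $L$ is already approached on the family
\[
e^{i\theta}\rho(w)u\pm\rho(-w)v,\qquad w\in\rdd,\quad\theta\in[0,2\pi],
\]
where $\rho(w)$ is a time-frequency shift. Within this family nothing is gained by letting $|w|\to\infty$, because fast oscillation merely averages over $\theta$. The argument is the same for all $p$ and $\Omega$, and it never asks whether the shifts stay bounded. Besides basic real and Fourier analysis, it uses only the two textbook identities \eqref{eq-moyal} and \eqref{eq-stft}.

Several of the ingredients have earlier sources. The role of antipodal shifts, the use of polarization and the average over the relative phase come from \cite{SST}. Lemmas~\ref{lem-polar} and~\ref{lem-osc} below take the place of \cite[Theorem 3.1]{SST}. The limit in Lemma~\ref{lem-osc} is a form of Fej\'er's lemma, and we obtain it by the translation argument familiar from the Riemann--Lebesgue lemma; for both see \cite[Chapter II, \S4]{Zygmund}. Extracting a single nonzero weak limit and bounding the rest by the optimal constant is the method of the missing mass, which goes back to Lieb \cite{Lieb83} and to Brezis and Nirenberg \cite{BN}. Frank, Lieb and Sabin \cite{FLS} applied it to the Stein--Tomas inequality, where antipodal concentration also occurs \cite{CS}. Finally, \eqref{eq-product} is an instance of a well-known formula for the Fourier transform of a product of time-frequency distributions, cf.\ \cite{Janssen,GZ}. Our contribution is to run the missing mass argument on the two slots of $W$ separately, so that it ends in a finite-dimensional problem.

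With little extra work, the same proof gives a stronger conclusion.

\begin{theorem}\label{thm-compact}
Under the assumptions of Theorem~\ref{thm-main}, let $\|f_n\|_{L^2}=1$ and $\|Wf_n\|_{L^p(\Omega)}\to L$. Then a subsequence of $(f_n)$ converges in $L^2(\rd)$ to an optimizer of \eqref{eq-L}.
\end{theorem}

In the language of \cite{SST}, a compact profile always exists and exotic optimizers do not occur. This answers \cite[Question 1]{SST}. For sufficiently small or large balls, exotic optimizers had been excluded by Svela and Trapasso \cite[Appendix A]{ST}.

Section~\ref{sec-prel} contains the preliminaries, and Section~\ref{sec-cross} two lemmas on cross terms. Theorem~\ref{thm-main} is proved in Section~\ref{sec-proof}. Section~\ref{sec-compact}, which is not needed for the existence result, is devoted to Theorem~\ref{thm-compact}.

\section{Preliminaries}\label{sec-prel}

\subsection{Notation}
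Throughout, $\Omega$ and $p$ are fixed as in Theorem~\ref{thm-main}. Inner products are linear in the first argument, and $\wto$ denotes weak convergence in $L^2(\rd)$. A \emph{maximizing sequence} is a sequence with $\|f_n\|_{L^2}=1$ and $\|Wf_n\|_{L^p(\Omega)}\to L$.

For $w=(q,\eta)\in\rdd$ we put $Jw=(\eta,-q)$, and we define a plane wave on $\rdd$ and a symmetric time-frequency shift on $L^2(\rd)$ by
\[
e_w(z)=e^{4\pi i z\cdot Jw},\qquad \rho(w)f(y)=e^{2\pi i\eta\cdot(y-q/2)}f(y-q).
\]
The operator $\rho(w)$ is unitary, with $\rho(w)^{-1}=\rho(-w)$ and $\rho(w)^2=\rho(2w)$.

\subsection{Basic facts from time-frequency analysis}
The map $W$ is sesquilinear and $W(g,f)=\overline{W(f,g)}$, so $Wf$ is real. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq-bound}
|W(f,g)(z)|\le2^d\|f\|_{L^2}\|g\|_{L^2},\qquad z\in\rdd,
\end{equation}
and hence $L<\infty$. The normalized Gaussian $\varphi(y)=2^{d/4}e^{-\pi|y|^2}$ satisfies $W\varphi(z)=2^de^{-2\pi|z|^2}>0$, and hence $L>0$.

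Opposite shifts of the two arguments produce a plane wave:
\begin{equation}\label{eq-cov}
W(\rho(w)f,\rho(-w)g)=e_w\,W(f,g).
\end{equation}
Indeed, the left-hand side at $(x,\xi)$ equals
\[
e^{4\pi i\eta\cdot x}\int_{\rd}e^{-2\pi i\xi\cdot y}f\Big(x+\frac{y-2q}2\Big)\overline{g\Big(x-\frac{y-2q}2\Big)}\dd y,
\]
and it suffices to replace $y$ by $y+2q$.

We quote two orthogonality relations, valid for all functions in $L^2(\rd)$. They are Moyal's identity \cite[Proposition 4.3.2]{Grochenig},
\begin{equation}\label{eq-moyal}
\langle W(f_1,g_1),W(f_2,g_2)\rangle_{L^2(\rdd)}=\langle f_1,f_2\rangle\overline{\langle g_1,g_2\rangle},
\end{equation}
and the isometry property of the short-time Fourier transform \cite[Corollary 3.2.2]{Grochenig},
\begin{equation}\label{eq-stft}
\int_{\rdd}|\langle f,\rho(w)g\rangle|^2\dd w=\|f\|_{L^2}^2\|g\|_{L^2}^2.
\end{equation}

\subsection{Weak limits}
When one argument of $W$ is fixed, weak convergence in the other causes no trouble.

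\begin{lemma}\label{lem-weak}
If $h_n\wto0$ and $g\in L^2(\rd)$, then $W(h_n,g)\to0$ and $W(g,h_n)\to0$ in $L^p(\Omega)$.
\end{lemma}

\begin{proof}
By \eqref{eq-bound}, $h\mapsto W(h,g)(z)$ is a bounded linear functional for each $z$, so $W(h_n,g)\to0$ pointwise. Since $(h_n)$ is bounded in $L^2$, these functions are also uniformly bounded. As $|\Omega|<\infty$, dominated convergence gives the first claim, and the second follows by conjugation.
\end{proof}

The next lemma will provide a nonzero weak limit.

\begin{lemma}\label{lem-nonvan}
Let $(f_n)$ be a maximizing sequence. There are $\delta>0$ and points $w_n\in\rdd$ such that $|\langle f_n,\rho(w_n)\varphi\rangle|\ge\delta$ along a subsequence.
\end{lemma}

\begin{proof}
Set $V_n(w)=\langle f_n,\rho(w)\varphi\rangle$. By \eqref{eq-cov} and \eqref{eq-moyal},
\begin{equation}\label{eq-product}
\int_{\rdd}Wf_n\,W\varphi\,\overline{e_w}\dd z=\langle Wf_n,W(\rho(w)\varphi,\rho(-w)\varphi)\rangle=V_n(w)\overline{V_n(-w)}.
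\end{equation}
The left-hand side is the Fourier transform of $Wf_n\,W\varphi\in L^1\cap L^2$ at the point $2Jw$. Plancherel's theorem and \eqref{eq-stft} therefore give
\[
\|Wf_n\,W\varphi\|_{L^2(\rdd)}^2=4^d\int_{\rdd}|V_n(w)|^2|V_n(-w)|^2\dd w\le4^d\sup_w|V_n(w)|^2.
\]
If the claim were false, the right-hand side would tend to $0$. Since $W\varphi>0$, a subsequence of $(Wf_n)$ would then tend to $0$ almost everywhere, hence in $L^p(\Omega)$ by \eqref{eq-bound} and dominated convergence. This contradicts $L>0$.
\end{proof}

\section{Optimizing cross terms}\label{sec-cross}

\subsection{Polarization}
We first observe that it is enough to find an optimal pair of functions.

\begin{lemma}\label{lem-polar}
For all $f,g\in L^2(\rd)$,
\begin{equation}\label{eq-polar}
\|\Re W(f,g)\|_{L^p(\Omega)}\le\frac L2\big(\|f\|_{L^2}^2+\|g\|_{L^2}^2\big).
\end{equation}
If equality holds and $f\ne0$, then $f+g$ or $f-g$ is an optimizer of \eqref{eq-L}.
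\end{lemma}

\begin{proof}
Since $4\Re W(f,g)=W(f+g)-W(f-g)$, we have
\begin{align*}
4\|\Re W(f,g)\|_{L^p(\Omega)}&\le\|W(f+g)\|_{L^p(\Omega)}+\|W(f-g)\|_{L^p(\Omega)}\\
&\le L\|f+g\|_{L^2}^2+L\|f-g\|_{L^2}^2=2L\big(\|f\|_{L^2}^2+\|g\|_{L^2}^2\big).
\end{align*}
Equality forces $\|W(f\pm g)\|_{L^p(\Omega)}=L\|f\pm g\|_{L^2}^2$ for both signs. If $f\neq0$, at least one of $f\pm g$ is nonzero.
\end{proof}

\subsection{A finite-dimensional problem}
Given $u,v\in L^2(\rd)$, define a function on $\rdd\times[0,2\pi]$ by
\begin{equation}\label{eq-N}
N(w,\theta)=\big\|\Re\big(e^{i\theta}e_wW(u,v)\big)\big\|_{L^p(\Omega)}=\big\|\Re W\big(e^{i\theta}\rho(w)u,\rho(-w)v\big)\big\|_{L^p(\Omega)}.
\end{equation}
The two expressions agree by \eqref{eq-cov}, and the first shows that $N$ is continuous, by dominated convergence.

\begin{lemma}\label{lem-osc}
For all $u,v\in L^2(\rd)$ the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
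\item The mean $\mu=\big(\frac1{2\pi}\int_0^{2\pi}N(w,\theta)^p\dd\theta\big)^{1/p}$ does not depend on $w$.
\item $N(w,\theta)\to\mu$ as $|w|\to\infty$, uniformly in $\theta$.
\item $N$ attains its supremum.
\end{enumerate}
\end{lemma}

\begin{proof}
For $c\in\C$ the integral $\int_0^{2\pi}|\Re(e^{i\theta}c)|^p\dd\theta$ depends only on $|c|$, so (i) follows from Fubini's theorem. By continuity, for each $w$ there is then $\theta_w\in[0,2\pi]$ with $N(w,\theta_w)=\mu$.

For (ii) we trade a change of phase for a small translation. Let $F\in L^p(\rdd)$ be equal to $W(u,v)$ on $\Omega$ and to $0$ elsewhere. Given $w\ne0$ and $\theta\in[0,2\pi]$, set
\[
t=\frac{\theta-\theta_w}{4\pi|w|^2}\,Jw,\qquad\text{so that}\qquad|t|\le\frac1{2|w|},\qquad e^{i\theta}e_w(z-t)=e^{i\theta_w}e_w(z).
\]
Replacing $z$ by $z-t$ in the integral defining $N(w,\theta)$, we find
\[
N(w,\theta)=\big\|\Re\big(e^{i\theta_w}e_wF(\cdot-t)\big)\big\|_{L^p(\rdd)},\qquad\text{while}\qquad\mu=\big\|\Re\big(e^{i\theta_w}e_wF\big)\big\|_{L^p(\rdd)}.
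\]
Hence $|N(w,\theta)-\mu|\le\|F(\cdot-t)-F\|_{L^p(\rdd)}$, and (ii) follows because translation is continuous in $L^p$ for $p<\infty$.

Finally, if $\sup N=\mu$, the supremum is attained at every point $(w,\theta_w)$. Otherwise $\sup N>\mu$. By (ii) it then equals the supremum of $N$ over a compact set, which is attained.
\end{proof}

\section{Proof of Theorem~\ref{thm-main}}\label{sec-proof}

Let $(f_n)$ be a maximizing sequence, and pass to the subsequence given by Lemma~\ref{lem-nonvan}. By weak compactness we may also assume that
\[
u_n\coloneqq\rho(-w_n)f_n\wto u,\qquad v_n\coloneqq\rho(w_n)f_n\wto v.
\]
Here $u\ne0$, because $|\langle u_n,\varphi\rangle|=|\langle f_n,\rho(w_n)\varphi\rangle|\ge\delta$. Let $N$ be the function \eqref{eq-N} associated with $u$ and $v$, and set
\[
m=\tfrac12\big(\|u\|_{L^2}^2+\|v\|_{L^2}^2\big),\qquad r_n=u_n-u,\qquad s_n=v_n-v.
\]
Since $u_n$ and $v_n$ are unit vectors, weak convergence gives $\|r_n\|_{L^2}^2\to1-\|u\|_{L^2}^2$ and $\|s_n\|_{L^2}^2\to1-\|v\|_{L^2}^2$.

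We write $f_n=\rho(w_n)u_n$ in the first slot of $W$ and $f_n=\rho(-w_n)v_n$ in the second. By \eqref{eq-cov},
\[
Wf_n=e_{w_n}W(u_n,v_n)=e_{w_n}\big(W(u,v)+W(r_n,s_n)+W(r_n,v)+W(u,s_n)\big).
\]
The last two terms tend to $0$ in $L^p(\Omega)$ by Lemma~\ref{lem-weak}. As $Wf_n$ is real, taking real parts and using \eqref{eq-cov} once more yields
\[
Wf_n=\Re\big(e_{w_n}W(u,v)\big)+\Re W\big(\rho(w_n)r_n,\rho(-w_n)s_n\big)+o(1)\qquad\text{in }L^p(\Omega).
\]
We now take norms and apply \eqref{eq-polar} to the second term:
\begin{align*}
\|Wf_n\|_{L^p(\Omega)}&\le N(w_n,0)+\frac L2\big(\|r_n\|_{L^2}^2+\|s_n\|_{L^2}^2\big)+o(1)\\
&=N(w_n,0)+L(1-m)+o(1).
\end{align*}
The left-hand side tends to $L$, and therefore
\begin{equation}\label{eq-key}
\liminf_{n\to\infty}N(w_n,0)\ge Lm.
\end{equation}
By Lemma~\ref{lem-osc}, $N$ has a maximum point $(w,\theta)$, and $N(w,\theta)\ge Lm$ by \eqref{eq-key}. In view of \eqref{eq-N}, the functions $f=e^{i\theta}\rho(w)u\ne0$ and $g=\rho(-w)v$ satisfy
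\[
\|\Re W(f,g)\|_{L^p(\Omega)}\ge Lm=\frac L2\big(\|f\|_{L^2}^2+\|g\|_{L^2}^2\big).
\]
Thus equality holds in \eqref{eq-polar}, and by Lemma~\ref{lem-polar} one of $f\pm g$ is an optimizer. \qed

\begin{remark}
No orthogonality between $\rho(w_n)u$ and $\rho(-w_n)v$ was used, and these two functions coincide if $w_n=0$. Mass is nevertheless not counted twice, because each slot of $W$ carries its own unit vector and enters \eqref{eq-polar} with weight $1/2$. This is why bounded and escaping shifts can be treated together.
\end{remark}

\section{Ruling out exotic optimizers}\label{sec-compact}

To obtain compactness, we show that the value of $N$ at infinity is never optimal.

\begin{prop}\label{prop-strict}
Let $u,v\in L^2(\rd)$ and suppose that $m=\frac12(\|u\|_{L^2}^2+\|v\|_{L^2}^2)>0$. Then the mean $\mu$ in Lemma~\ref{lem-osc} satisfies $\mu<Lm$.
\end{prop}

\begin{proof}
Suppose that $\mu\ge Lm$. Then $\mu>0$, so $u$ and $v$ are both nonzero. By \eqref{eq-polar} we have $N\le Lm$ everywhere, so Lemma~\ref{lem-osc}(i) and continuity force $N\equiv Lm$. In other words, for every $(w,\theta)$ the pair $f=e^{i\theta}\rho(w)u$, $g=\rho(-w)v$ gives equality in \eqref{eq-polar}.

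Since $Wg$ is real, $\Re W(f+i\lambda g,g)=\Re W(f,g)$ for all $\lambda\in\R$. Applying \eqref{eq-polar} to the pair $(f+i\lambda g,g)$, we obtain
\[
\|f\|_{L^2}^2\le\|f+i\lambda g\|_{L^2}^2=\|f\|_{L^2}^2+2\lambda\Im\langle f,g\rangle+\lambda^2\|g\|_{L^2}^2,\qquad\lambda\in\R.
\]
Hence $0=\Im\langle f,g\rangle=\Im\big(e^{i\theta}\langle u,\rho(-2w)v\rangle\big)$ for all $w$ and $\theta$. It follows that $\langle u,\rho(w)v\rangle=0$ for all $w$, which contradicts \eqref{eq-stft}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-compact}]
\textbf{Step 1.} \textit{No maximizing sequence tends weakly to zero.} Suppose that $(f_n)$ is maximizing and $f_n\wto0$, and carry out the construction of Section~\ref{sec-proof}. If a subsequence of $(w_n)$ converged, then along it $\rho(w_n)\varphi$ would converge in $L^2$ and $\langle f_n,\rho(w_n)\varphi\rangle$ would tend to $0$, against the choice of $w_n$. So $|w_n|\to\infty$. Now \eqref{eq-key} and Lemma~\ref{lem-osc}(ii) give $\mu\ge Lm$, which contradicts Proposition~\ref{prop-strict}.

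\smallskip
\noindent\textbf{Step 2.} \textit{Conclusion.} Let $(f_n)$ be maximizing, and pass to a subsequence with $f_n\wto f$. Then $h_n=f_n-f$ satisfies $h_n\wto0$ and $\|h_n\|_{L^2}^2\to1-\|f\|_{L^2}^2$. By Lemma~\ref{lem-weak} we have $Wf_n=Wf+Wh_n+o(1)$ in $L^p(\Omega)$, whence
\[
\liminf_{n\to\infty}\|Wh_n\|_{L^p(\Omega)}\ge L-\|Wf\|_{L^p(\Omega)}\ge L\big(1-\|f\|_{L^2}^2\big).
\]
If $\|f\|_{L^2}<1$, then $h_n/\|h_n\|_{L^2}$, for large $n$, would be a maximizing sequence tending weakly to zero. Step~1 excludes this, so $\|f\|_{L^2}=1$ and $f_n\to f$ in $L^2$. By \eqref{eq-bound}, $Wf_n\to Wf$ uniformly, and thus $\|Wf\|_{L^p(\Omega)}=L$.
\end{proof}

\begin{remark}
Fubini's theorem gives $\mu=\mathcal C_p\|W(u,v)\|_{L^p(\Omega)}$, where $\mathcal C_p^p=\frac1{2\pi}\int_0^{2\pi}|\cos\theta|^p\dd\theta$. Proposition~\ref{prop-strict} therefore says that the cross-term inequality
\[
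2\,\mathcal C_p\|W(u,v)\|_{L^p(\Omega)}\le L\big(\|u\|_{L^2}^2+\|v\|_{L^2}^2\big)
\]
of \cite[Theorem 3.1]{SST} is strict unless $u=v=0$. The exotic optimizers of \cite[Section 4.3]{SST} would arise from equality in this inequality for a translate of $\Omega$, so there are none. Step~2 above is a standard argument, in the spirit of the strict gap criterion that Svela and Trapasso \cite{ST} proved for the Cohen class.
\end{remark}

\end{document}
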